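\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\pd}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1.}}

\begin{document}

\title[A short proof of quantum vortex reconnection]{Newtonian potentials and a short proof of quantum vortex reconnection}
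\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Enciso and Peralta-Salas that every pattern of vortex reconnections occurs, up to a rescaling and an arbitrarily small deformation, in a global smooth solution of the Gross--Pitaevskii equation on~$\RR^3$. The vortices are followed at all times and obey the $t^{1/2}$ and parity laws. The Runge-type approximation behind the theorem is read off from one explicit series of Newtonian potentials, and the local solution comes from a finite recursion and Duhamel's formula. The proof needs no estimates for the Helmholtz equation, no Bessel functions, no unique continuation theorem for the Schr\"odinger operator and no Cauchy--Kovalevskaya theorem.
\end{abstract}

\maketitle

\section{Introduction}

The wave function of a Bose--Einstein condensate is governed by the Gross--Pitaevskii equation
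\begin{equation}\label{GP}
i\pd_t u+\Delta u+(1-|u|^2)u=0\,,\qquad x\in\RR^3\,.
\end{equation}
We are concerned with solutions that approach the constant~$1$ at spatial infinity and have finite Ginzburg--Landau energy $\int(\frac12|\nabla u|^2+\frac14(1-|u|^2)^2)\,dx$.

\subsection{Prescribed reconnections of quantum vortices}

The connected components of
\[
Z_u(t):=\{x\in\RR^3:u(x,t)=0\}
\]
are called \emph{quantum vortices}. Two vortex strands can meet and exchange ends, an event known as a \emph{reconnection}. Experiments~\cite{Bewley} and a local analysis~\cite{NW} indicate that the gap between the strands scales like the square root of the time to the event. Simulations~\cite{KKI} show long cascades of reconnections, each of which changes the parity of the number of vortices.

Enciso and Peralta-Salas~\cite{EPS} proved that all such cascades occur. They encode a cascade by the surface that the vortices sweep out in spacetime. We write $X=(x,t)$ for the points of~$\RR^4$, $A_t:=\{x:(x,t)\in A\}$ for the slices of a set $A\subset\RR^4$, and $\Lambda_\eta(x):=\eta x$. A \emph{link} is a finite union of disjoint smooth embedded closed curves in~$\RR^3$. A \emph{pseudo-Seifert surface} connecting the links $\Gamma_0$ and~$\Gamma_1$ in time~$T$ is a smooth compact orientable surface $\Sigma\subset\RR^3\times[0,T]$ with
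\[
\pd\Sigma=(\Gamma_0\times\{0\})\cup(\Gamma_1\times\{T\})=\Sigma\cap\{t=0\text{ or }t=T\}\,,
\]
on which $t$ is a Morse function with no critical points on the boundary. Its saddles are reconnections, and its local extrema are births and deaths of vortices.

\begin{theorem}[Enciso and Peralta-Salas]\label{T.main}
Let $\Sigma$ be a pseudo-Seifert surface connecting two links in time $T>0$, and let $\ep>0$ and $k>0$. There are a global smooth solution~$u$ of~\eqref{GP}, a number $\eta>0$ and a diffeomorphism $\Psi$ of~$\RR^4$ with $\|\Psi-\id\|_{C^k(\RR^4)}<\ep$ such that:
\begin{enumerate}
\item[(i)] $1-u\in C^\infty(\RR,\cS(\RR^3))$, where $\cS$ denotes the Schwartz space.
\item[(ii)] For every $t\in[0,T]$, the set $\Lambda_\eta[\Psi(\Sigma)_t]$ is a union of connected components of $Z_u(\eta^2t)$.
\item[(iii)] There are a smooth family $\{\Phi^t\}_{t\in\RR}$ of diffeomorphisms of~$\RR^3$ with $\|\Phi^t-\id\|_{C^k(\RR^3)}<\ep$ and a finite union $\cI\subset(0,T)$ of closed intervals, of total length less than~$\ep$, such that $\Phi^t(\Sigma_t)=\Psi(\Sigma)_t$ for $t\in[0,T]\setminus\cI$. For these times, $\Lambda_\eta[\Phi^t(\Sigma_t)]$ is therefore a union of connected components of $Z_u(\eta^2t)$.
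\item[(iv)] Time is a Morse function on $\Psi(\Sigma)$, and its critical points occur at distinct times. When $t$ crosses such a time~$t_*$, the number of components of $\Psi(\Sigma)_t$ changes parity. If the critical point is a saddle, the distance between the two reconnecting strands is
\[
C_\pm|t-t_*|^{1/2}+O(|t-t_*|)\qquad\text{as }t\to t_*^\pm\,,
\]
with constants $C_\pm>0$.
\end{enumerate}
\end{theorem}

This is \cite[Theorem~1.1]{EPS}. Item~(i) is the precise form of the decay asserted there, and (iv) spells out the two laws, with an asymptotic formula in place of the two-sided bound of~\cite{EPS}.

We keep the plan of~\cite{EPS}. One solves the linear equation
\[
Pv:=i\pd_tv+\Delta v=0
\]
near~$\Sigma$ with the desired zero set, approximates this solution by a global one, and rescales so that the nonlinearity becomes a small perturbation. The simplification lies in the two linear stages.

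For the local stage, \cite{EPS} makes $\Sigma$ analytic, places it in a noncharacteristic analytic hypersurface and applies the Cauchy--Kovalevskaya theorem. We stay with smooth functions. Finitely many steps of the usual Taylor recursion give a solution up to an error that vanishes to high order on~$\Sigma$. Duhamel's formula removes the error within distance~$\delta$ of~$\Sigma$ while moving the zero set by only~$O(\delta^2)$. The deformations of zero sets are given by a formula, which replaces the appeal to Thom's isotopy theorem and yields (ii) and~(iii) together.

\subsection{Global approximation for the Schr\"odinger equation}

Most of the work in~\cite{EPS} goes into the second stage. We call a vector or a half-line in~$\RR^4$ \emph{horizontal} if $t$ is constant along it, and we set
\[
\cW:=\{e^{it\Delta}f:f\in\cS(\RR^3)\}\,.
\]
The following statement is all that is needed. Convergence in $C^\infty$ means locally uniform convergence of all derivatives.

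\begin{theorem}\label{T.Runge}
Let $K\subset\RR^4$ be a compact set such that every point outside~$K$ is the origin of a horizontal half-line that misses~$K$. Let $v$ be a smooth solution of $Pv=0$ in an open set $V\supset K$. Then there is an open set~$W$, with $K\subset W\subset V$, such that $v$ is the limit in $C^\infty(W)$ of a sequence in~$\cW$.
\end{theorem}

The statement is a variant of known results. The proof of \cite[Theorem~1.2]{EPS} combines a unique continuation theorem for~$P$ with frequency-dependent approximation for the Helmholtz--Yukawa equation, which rests on three-sphere inequalities and estimates for Bessel functions. That route also gives quantitative bounds, which we do not pursue. The shortest alternative we know of is to use the theorem of Kalmes~\cite{Kalmes}, which extends that of Jones~\cite{Jones75} for the heat equation; see~\cite{DK,CK} for later developments. Its proof relies on a criterion of Tr\`eves, a characterization of $P$-convexity, the theorem of supports and Holmgren's theorem. It gives global solutions without decay, so a further density theorem is needed to reach~$\cW$.

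Our proof starts from the duality argument of Lax and Malgrange~\cite{Lax,Malgrange}, and then solves the transposed equation $(\Delta-i\pd_t)\varphi=g$ by the series
\begin{equation}\label{phi}
\varphi(x,t):=-\frac1{4\pi}\sum_{j=0}^\infty\frac1{(2j)!}\int_{\RR^3}|x-y|^{2j-1}\,(i\pd_t)^jg(y,t)\,dy\,.
\end{equation}
Unlike Duhamel's formula, this expression is local in time, and it is visibly analytic in~$x$ away from the support of~$g$. The classical proof of Runge's theorem for harmonic functions can then be run in each time slice. The series is a radial form of Tychonoff's~\cite{Tych}. Such series with Gevrey coefficients are familiar from the construction of solutions supported in slabs~\cite{Jones77,Kalmes} and from control theory~\cite{MRR}. In~\cite{Jones75,Kalmes} they serve to prove that the geometric hypothesis is necessary, whereas here the series proves the approximation itself.

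\subsection{Organization of the paper}

Theorem~\ref{T.Runge} is proved in Section~\ref{S.Runge}, the local solution is constructed in Section~\ref{S.local}, and Theorem~\ref{T.main} is deduced in Section~\ref{S.proof}. The Appendix contains the routine facts about the nonlinear Cauchy problem. No result of~\cite{EPS} or~\cite{Kalmes} is used.

\section{Global approximation by means of Newtonian potentials}\label{S.Runge}

In this section we prove Theorem~\ref{T.Runge}.

\step{Step 1: The set $W$}
Fix a compact set $L\subset V$ whose interior contains~$K$. There is $c>0$ such that each point outside the interior of~$L$ is the origin of a horizontal half-line at distance at least~$c$ from~$K$. For large~$|X|$ this is clear, as one can take a horizontal half-line along which $|X|$ does not decrease. For the remaining points it follows by compactness, since a half-line that misses~$K$ stays at a positive distance from~$K$, and so do its small translates. Put $W:=\{X:\dist(X,K)<c\}$. Then $W\subset L$, and each point outside~$L$ is the origin of a horizontal half-line that misses~$W$.

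\step{Step 2: Duality}
By the Hahn--Banach theorem, it suffices to show that $\langle\mu,v\rangle=0$ for every distribution~$\mu$ with compact support in~$W$ that annihilates~$\cW$.

Take $\theta\in C_c^\infty(\RR)$ with $\int\theta=1$ and $|\theta^{(j)}|\leq C^{j+1}j!^{3/2}$ for all~$j$. An example is the infinite convolution of the normalized indicator functions of the intervals $[0,n^{-3/2}]$, $n\geq1$ \cite[Theorem~1.3.5]{Hormander}. For small $\sigma>0$, let $g\in C_c^\infty(W)$ be the convolution of~$\mu$ with $\prod_{l=1}^4\sigma^{-1}\theta(X_l/\sigma)$. Since $\int gv\to\langle\mu,v\rangle$ as $\sigma\to0$, it is enough to fix~$\sigma$ and prove that $\int gv=0$. As $\mu$ has finite order, for each multiindex~$\alpha$ we have
\begin{equation}\label{Gevrey}
|\pd^\alpha\pd_t^jg|\leq C_\alpha^{j+1}j!^{3/2}\qquad\text{for all }j\geq0\,.
\end{equation}

The space $\cW$ is invariant under spacetime translations, so $g$ annihilates it too. Writing the elements of~$\cW$ as Fourier integrals, we find that
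\[
\int g(x,t)\,e^{i\xi\cdot x-i|\xi|^2t}\,dx\,dt=0\qquad\text{for all }\xi\in\RR^3\,.
\]
Applying $(-i\pd_\xi)^\alpha$ at $\xi=0$ shows that $g$ annihilates a polynomial solution with initial value~$x^\alpha$. A polynomial solution is determined by its initial value, so
\begin{equation}\label{poly}
\int gp=0\qquad\text{for every polynomial $p(x,t)$ with }Pp=0\,.
\end{equation}

\step{Step 3: The potential}
Define $\varphi$ by~\eqref{phi}. The integrals are convolutions in~$x$, so derivatives can be put on~$g$. By~\eqref{Gevrey} and the inequality $(2j)!\geq j!^2$, the series converges in $C^\infty(\RR^4)$. The distributional identities
\begin{equation}\label{Lap}
\Delta\frac1{|x|}=-4\pi\delta_0\,,\qquad \Delta\frac{|x|^{2j-1}}{(2j)!}=\frac{|x|^{2j-3}}{(2j-2)!}\quad(j\geq1)
\end{equation}
give $\Delta\varphi=g+i\pd_t\varphi$. Clearly $\varphi$ vanishes for large~$|t|$.

For fixed~$t$, the function $\varphi(\cdot,t)$ is real analytic outside the slice $(\supp g)_t$. Indeed, let $x_0$ lie outside this slice. When $x$ ranges over a small complex ball around~$x_0$ and $y$ over the slice, $\sum_l(x_l-y_l)^2$ stays in a compact subset of the right half-plane. So the terms of~\eqref{phi} extend holomorphically to this ball, and the series converges uniformly there.

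\step{Step 4: The potential vanishes for large $|x|$}
Choose $R$ with $\supp g\subset\{|y|<R\}\times\RR$. Let $x\in\RR^3$ be so large that $\sum_l(x_l-y_l)^2$ has positive real part on the polydisc $D:=\{y\in\CC^3:|y_l|<R\}$. For any polynomial $q(t)$, integration by parts in~$t$ gives
\[
\int\varphi(x,t)\,q(t)\,dt=-\frac1{4\pi}\int g\,Q\,dy\,dt\,,\qquad Q(y,t):=\sum_{j\geq0}\frac{|x-y|^{2j-1}}{(2j)!}\,(-i\pd_t)^jq(t)\,.
\]
The last sum is finite. Hence $Q$ extends holomorphically to $D\times\CC$, and $(i\pd_t+\Delta_y)Q=0$ there by~\eqref{Lap}. Group the Taylor series of~$Q$ at the origin by degree, giving weight~$1$ to each~$y_l$ and weight~$2$ to~$t$. Since $P$ lowers this degree by exactly~$2$, each group is a polynomial solution. The series converges uniformly on $\supp g$, so $\int gQ=0$ by~\eqref{poly}. Thus all the moments of the compactly supported function $\varphi(x,\cdot)$ vanish, and $\varphi(x,\cdot)=0$ by the Weierstrass approximation theorem.

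\step{Step 5: Conclusion}
Along a horizontal half-line that misses~$W$, the function~$\varphi$ is analytic and eventually zero, hence identically zero. By Step~1, $\varphi$ is supported in the compact set $L\subset V$. Therefore
\[
\int gv=\int(\Delta\varphi-i\pd_t\varphi)\,v=\int\varphi\,Pv=0\,,
\]
and Theorem~\ref{T.Runge} is proved.\qed

\section{Local solutions with a prescribed zero set}\label{S.local}

Throughout this section $k\geq2$ is an integer, $\cI\subset(0,T)$ is a finite union of closed intervals, and $\Sigma$ is a pseudo-Seifert surface such that the critical values of $t|_\Sigma$ lie in the interior of~$\cI$.

\begin{definition}
A diffeomorphism of~$\RR^4$ is \emph{admissible} if it is the identity outside a compact set and maps each slice $\RR^3\times\{t\}$ with $t\notin\cI$ onto itself. A \emph{defining function} for~$\Sigma$ is a smooth function $F:U\to\CC$ on an open set $U\supset\Sigma$ such that $dF:\RR^4\to\CC$ is onto at each point of~$\Sigma$ and
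\[
\Sigma=\{X\in U:F(X)=0,\ 0\leq t\leq T\}\,.
\]
\end{definition}

Admissible diffeomorphisms form a group and preserve the slab $\RR^3\times[0,T]$.

Defining functions exist. The normal bundle of~$\Sigma$ is an oriented plane bundle, so it is trivial if its Euler class vanishes. This is automatic on the components with boundary. On a closed component the Euler number is the self-intersection number in~$\RR^4$, which is zero. Now prolong~$\Sigma$ slightly beyond $t=0$ and $t=T$, and let $F$ be the fiber coordinate of a tubular neighborhood.

Since $\ker dF$ is the tangent plane of~$\Sigma$, the restriction of $dF$ to horizontal vectors has real rank~$2$ at the regular points of~$t|_\Sigma$ and rank~$1$ at the critical points.

\begin{lemma}\label{L.stable}
Let $F:U\to\CC$ be a defining function for~$\Sigma$. There are a compact set $N\subset U$ and a constant~$C$ with the following property. If $G\in C^\infty(U)$ and $\|G-F\|_{C^k(N)}$ is small enough, then there is an admissible diffeomorphism~$\Psi$ with
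\[
\|\Psi-\id\|_{C^k(\RR^4)}\leq C\|G-F\|_{C^k(N)}
\]
such that the restriction of~$G$ to a neighborhood of $\Psi(\Sigma)$ is a defining function for $\Psi(\Sigma)$.
\end{lemma}

\begin{proof}
Near each point of~$\Sigma$ there are smooth vector fields $n_1,n_2$ with $dF(n_1)=1$ and $dF(n_2)=i$. They can be taken horizontal unless the point is critical for~$t|_\Sigma$, in which case we use them only where $t\in\cI$. A partition of unity then gives fields $n_1,n_2$, compactly supported in~$U$ and horizontal wherever $t\notin\cI$, that satisfy the two equations on an open set $U'\supset\Sigma$.

Take $\chi\in C_c^\infty(U')$ equal to~$1$ on an open set $U''\supset\Sigma$, and put $N:=\supp\chi$. For $z\in\CC$, let $\phi_z$ be the time-one flow of $(\Real z)\,n_1+(\Imag z)\,n_2$. Then $F\circ\phi_z=F+z$ on~$N$ for small~$z$. Define
\[
\Theta(X):=\phi_{z(X)}(X)\,,\qquad z:=\chi\,(G-F)\,.
\]
This map is the identity outside~$N$, it preserves the time coordinate when $t\notin\cI$, and $\|\Theta-\id\|_{C^k}\leq C\|G-F\|_{C^k(N)}$. When the right-hand side is small, $\Theta$ and its restrictions to the slices with $t\notin\cI$ are diffeomorphisms. So $\Psi:=\Theta^{-1}$ is admissible, it obeys a bound of the same form, and $\Psi(\Sigma)\subset U''$. Finally, $G=F\circ\Theta$ on~$U''$, so $G|_{U''}$ is a defining function for $\Psi(\Sigma)$.
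\end{proof}

\begin{lemma}\label{L.local}
There are admissible diffeomorphisms~$\Psi$, arbitrarily close to the identity in~$C^k$, such that $\Psi(\Sigma)$ has a defining function~$v$ with $Pv=0$.
\end{lemma}

\begin{proof}
Let $F:U\to\CC$ be a defining function for~$\Sigma$. The spatial gradient of $\Real(e^{i\omega}F)$, with $\omega\in\RR$, can vanish on~$\Sigma$ only at the finitely many critical points of~$t|_\Sigma$, and at each of them it does so for only two values of~$\omega$ modulo~$2\pi$. After multiplying $F$ by a constant and shrinking~$U$, we may thus assume that $\rho:=\Real F$ satisfies $\nabla\rho\neq0$ on~$U$, where $\nabla$ is the gradient in~$x$.

For any smooth function~$a$ and any $j\geq0$,
\[
P(\rho^{j+2}a)=(j+1)(j+2)\,|\nabla\rho|^2\rho^ja+\rho^{j+1}\cdot(\text{a smooth function})\,.
\]
Hence, starting from $F_0:=F$, we can define smooth functions $F_j$ and~$a_j$ on~$U$ recursively by
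\[
PF_j=\rho^ja_j\,,\qquad F_{j+1}:=F_j-\frac{\rho^{j+2}a_j}{(j+1)(j+2)|\nabla\rho|^2}\,.
\]
We stop at $m:=k+4$. Since $F_m-F=O(|F|^2)$, the function $F_m$ is also a defining function for~$\Sigma$ once $U$ is shrunk again.

Take $\chi\in C_c^\infty(U)$ equal to~$1$ near~$\Sigma$, and $\beta\in C_c^\infty(\RR)$ equal to~$1$ on $[-1,1]$. For $0<\delta<1$, set
\[
f_\delta:=\chi\,\beta(\rho/\delta)\,\rho^ma_m\,,\qquad r_\delta(\cdot,t):=-i\int_0^\infty e^{is\Delta}f_\delta(\cdot,t-s)\,ds\,,
\]
so that $r_\delta$ is smooth and $Pr_\delta=f_\delta$. The functions $f_\delta$ are supported in a fixed compact set, and $\|f_\delta\|_{C^{k+2}}\leq C\delta^{m-k-2}=C\delta^2$. As $e^{is\Delta}$ is unitary on $H^2(\RR^3)\subset L^\infty(\RR^3)$, differentiation under the integral sign gives
\[
\|r_\delta\|_{C^k(\RR^4)}\leq C\delta^2\,.
\]

The function $v:=F_m-r_\delta$ satisfies $Pv=(1-\chi\beta(\rho/\delta))\,PF_m$. This vanishes within distance~$c\delta$ of~$\Sigma$, where $c>0$ does not depend on~$\delta$. On the other hand, by Lemma~\ref{L.stable} applied to~$F_m$, the function~$v$ restricts to a defining function for a surface $\Psi(\Sigma)$, with $\Psi$ admissible and $\|\Psi-\id\|_{C^k}\leq C\delta^2$. For small~$\delta$ we have $C\delta^2<c\delta$, so $Pv=0$ in a neighborhood of $\Psi(\Sigma)$.
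\end{proof}

\section{Realization of the reconnection pattern}\label{S.proof}

We now prove Theorem~\ref{T.main}. As in~\cite{EPS}, we look for a solution of the form
\begin{equation}\label{scaling}
u(x,t)=1+h(x/\eta,t/\eta^2)\,.
\end{equation}
It solves~\eqref{GP} if and only if
\begin{equation}\label{heq}
Ph=\eta^2\cN(h)\,,\qquad\cN(h):=(|1+h|^2-1)(1+h)\,.
\end{equation}
The following standard fact is proved in the Appendix.

\begin{lemma}\label{L.Cauchy}
Let $f\in\cS(\RR^3)$. For each $\eta\in(0,1]$, Equation~\eqref{heq} has a solution $h_\eta\in C^\infty(\RR,\cS(\RR^3))$ with initial value~$f$. Moreover, $h_\eta\to e^{it\Delta}f$ in $C^\infty(\RR^4)$ as $\eta\to0$.
\end{lemma}

We may assume that $k\geq2$ is an integer and that $\ep$ is small. Fix a finite union $\cI\subset(0,T)$ of closed intervals, of total length less than~$\ep$, whose interior contains the critical values of~$t|_\Sigma$.

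\step{Step 1: The local solution}
Let $\Psi_0(X):=X+(0,\psi(X))$, where $\psi$ is a small test function supported where $t\in\cI$ and constant near each critical point of~$t|_\Sigma$. This diffeomorphism is admissible. For generic values of the constants, time is a Morse function on $\Psi_0(\Sigma)$ whose critical points occur at distinct times, all in the interior of~$\cI$. This property survives all $C^2$-small admissible deformations, so we can keep it in what follows.

By Lemma~\ref{L.local}, there is an admissible~$\Psi_1$, as close to the identity as we wish, such that $K:=\Psi_1\Psi_0(\Sigma)$ has a defining function~$v$ with $Pv=0$.

\step{Step 2: The global solution}
Each slice $K_t$ is the union of a one-dimensional manifold and at most one point. The directions in which it is seen from a point $x\notin K_t$ therefore form a null set of the sphere~$\mathbb{S}^2$, and some half-line from~$x$ misses~$K_t$. So Theorem~\ref{T.Runge} applies to the solution $v-1$ and gives an open set $W\supset K$ on which $v-1$ is a limit of elements of~$\cW$.

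Let $N\subset W$ be the compact set that Lemma~\ref{L.stable} associates with the defining function~$v|_W$. Choosing first $f\in\cS(\RR^3)$ and then~$\eta$, we can make
\[
\|1+h_\eta-v\|_{C^k(N)}\leq\|e^{it\Delta}f-(v-1)\|_{C^k(N)}+\|h_\eta-e^{it\Delta}f\|_{C^k(N)}
\]
as small as we like. Then $1+h_\eta$ restricts to a defining function for $\Psi_2(K)$, with $\Psi_2$ admissible and arbitrarily close to the identity. We take the three deformations so small that $\Psi:=\Psi_2\Psi_1\Psi_0$ satisfies $\|\Psi-\id\|_{C^k}<\ep$, and define $u$ by~\eqref{scaling} with $h=h_\eta$.

Item~(i) holds by Lemma~\ref{L.Cauchy}. For $t\in[0,T]$, the set $\Psi(\Sigma)_t$ is compact, and it is the intersection of the zero set of $1+h_\eta(\cdot,t)$ with an open set. It is thus a union of components of this zero set, which gives~(ii). Next, let $\Phi^t(x)$ be the spatial component of $\Psi(x,t)$. These maps depend smoothly on~$t$ and satisfy $\|\Phi^t-\id\|_{C^k}<\ep$, so they are diffeomorphisms of~$\RR^3$. As $\Psi$ is admissible, $\Psi(\Sigma)_t=\Phi^t(\Sigma_t)$ for $t\notin\cI$. This is~(iii).

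\step{Step 3: The parity and $t^{1/2}$ laws}
As observed in~\cite{EPS}, both laws come from Morse theory. For a regular value $\tau\in(0,T)$, the set $M_\tau:=\Psi(\Sigma)\cap\{t\leq\tau\}$ is a compact orientable surface bounded by the slices of $\Psi(\Sigma)$ at times $0$ and~$\tau$. Its Euler characteristic has the same parity as its number of boundary circles. When $\tau$ crosses a critical value, one handle is attached to~$M_\tau$ and the Euler characteristic changes by~$\pm1$. Hence the number of components of $\Psi(\Sigma)_\tau$ changes parity.

Near a saddle $(x_*,t_*)$, the Morse lemma parametrizes $\Psi(\Sigma)$ as
\[
y\mapsto\big(x(y),\,t_*+y_1^2-y_2^2\big)\,,\qquad x(y)=x_*+Ay+O(|y|^2)\,,
\]
with $y$ in a small disc of~$\RR^2$. The parametrization is an immersion, so $A$ is injective and $y\mapsto x(y)$ is bi-Lipschitz. The two strands at time $t_*+s$ are the images of the two branches of the hyperbola $y_1^2-y_2^2=s$. The vertices are $2|s|^{1/2}$ apart, and points $y,y'$ on opposite branches satisfy $|y-y'|\geq(|y|+|y'|)/\sqrt2$. So the distance between the strands is attained at points with $|y|+|y'|=O(|s|^{1/2})$, and for such points
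\[
|x(y)-x(y')|=|Ay-Ay'|+O(|s|)\,.
\]
By homogeneity, the distance is $C_\pm|s|^{1/2}+O(|s|)$, where $C_\pm>0$ is the distance between the images under~$A$ of the two branches of $y_1^2-y_2^2=\pm1$. The rescaling~\eqref{scaling} preserves this law. This proves~(iv) and completes the proof of Theorem~\ref{T.main}.\qed

\appendix

\section{The Cauchy problem in the Schwartz class}

We prove Lemma~\ref{L.Cauchy}. The global theory of~\eqref{GP} is well known~\cite{BS,Gerard}, and we follow the usual argument in order to keep track of the Schwartz class.

For an integer $m\geq2$, let $Y_m$ be the space with norm
\[
\|h\|_m:=\|h\|_{H^m}+\|(1+|x|)^mh\|_{L^2}\,.
\]
These norms define the topology of $\cS(\RR^3)$, and $e^{it\Delta}$ is a strongly continuous group on each~$Y_m$ because $xe^{it\Delta}=e^{it\Delta}(x-2it\nabla)$. The product estimate
\[
\|ab\|_{H^m}\leq C\big(\|a\|_{L^\infty}\|b\|_{H^m}+\|a\|_{H^m}\|b\|_{L^\infty}\big)
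\]
(see \cite[Appendix~A]{Tao}) also holds for the norm of~$Y_m$. Hence
\[
\cN(h)=(h+\bar h)+(h^2+2|h|^2+|h|^2h)
\]
is Lipschitz on bounded subsets of~$Y_m$, and $\|\cN(h)\|_m\leq C_m(1+\|h\|_{L^\infty}^2)\|h\|_m$. The contraction principle gives a local solution of
\begin{equation}\label{Duhamel}
h(t)=e^{it\Delta}f-i\eta^2\int_0^te^{i(t-s)\Delta}\cN(h(s))\,ds\,.
\end{equation}
By Gronwall's inequality, it can be continued in all the spaces~$Y_m$ at once as long as $\int\|h\|_{L^\infty}^2\,dt$ is finite. The equation then shows that $h$ is a smooth function of~$t$ with values in $\cS(\RR^3)$.

Let $J\ni0$ be a bounded interval on which the solution exists, and put $b:=|1+h|^2-1$. The energy $\|\nabla h\|_{L^2}^2+\frac12\eta^2\|b\|_{L^2}^2$ is conserved, and
\[
\Big|\frac d{dt}\|h\|_{L^2}^2\Big|=2\eta^2\Big|\Imag\int b\,\bar h\,dx\Big|\leq2\eta^2\|b\|_{L^2}\|h\|_{L^2}\,.
\]
So $h$ is bounded in~$H^1$ on~$J$. The linear part of $\cN(h)$ is then bounded in~$H^1$. By the H\"older and Sobolev inequalities, the rest is bounded in $W^{1,6/5}$, with norm at most $C(\|h\|_{L^3}+\|h\|_{L^6}^2)\|h\|_{H^1}$. The endpoint Strichartz estimate in~$\RR^3$~\cite{KT} states that
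\[
\|w\|_{L^2(J,L^6)}\leq C\big(\|w(0)\|_{L^2}+\|g_1\|_{L^1(J,L^2)}+\|g_2\|_{L^2(J,L^{6/5})}\big)
\]
whenever $Pw=g_1+g_2$. Applied to $h$ and~$\nabla h$, it shows that $h\in L^2(J,W^{1,6})\subset L^2(J,L^\infty)$. The solution is therefore global.

Finally, fix~$m$ and a bounded time interval containing~$0$. By~\eqref{Duhamel} and a continuity argument, $\|h_\eta\|_m$ is bounded on this interval uniformly for small~$\eta$, and so $\|h_\eta-e^{it\Delta}f\|_m=O(\eta^2)$. As $m$ is arbitrary, Equation~\eqref{heq} gives the same estimate for all time derivatives.\qed

\begin{thebibliography}{99}

\bibitem{BS} F. Bethuel and J.-C. Saut, Travelling waves for the Gross--Pitaevskii equation~I, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 70 (1999) 147--238.

\bibitem{Bewley} G.P. Bewley, M.S. Paoletti, K.R. Sreenivasan and D.P. Lathrop, Characterization of reconnecting vortices in superfluid helium, Proc. Natl. Acad. Sci. USA 105 (2008) 13707--13710.

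\bibitem{CK} T. Cia\'s and T. Kalmes, From zero solutions with partially bounded supports to solvability and Runge approximation for partial differential equations, arXiv:2607.19272.

\bibitem{DK} A. Debrouwere and T. Kalmes, Quantitative Runge type approximation theorems for zero solutions of certain partial differential operators, arXiv:2209.10794.

\bibitem{EPS} A. Enciso and D. Peralta-Salas, Approximation theorems for the Schr\"odinger equation and quantum vortex reconnection, Comm. Math. Phys. 387 (2021) 1111--1149; arXiv:1905.02467. Theorem numbers refer to the arXiv version.

\bibitem{Gerard} P. G\'erard, The Cauchy problem for the Gross--Pitaevskii equation, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 23 (2006) 765--779.

\bibitem{Hormander} L. H\"ormander, \emph{The analysis of linear partial differential operators~I}, Springer, Berlin, 1983.

\bibitem{Jones75} B.F. Jones, An approximation theorem of Runge type for the heat equation, Proc. Amer. Math. Soc. 52 (1975) 289--292.

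\bibitem{Jones77} B.F. Jones, A fundamental solution for the heat equation which is supported in a strip, J. Math. Anal. Appl. 60 (1977) 314--324.

\bibitem{Kalmes} T. Kalmes, An approximation theorem of Runge type for kernels of certain non-elliptic partial differential operators, Bull. Sci. Math. 170 (2021) 103012; arXiv:1804.08099.

\bibitem{KT} M. Keel and T. Tao, Endpoint Strichartz estimates, Amer. J. Math. 120 (1998) 955--980.

\bibitem{KKI} D. Kleckner, L.H. Kauffman and W.T.M. Irvine, How superfluid vortex knots untie, Nature Phys. 12 (2016) 650--655.

\bibitem{Lax} P.D. Lax, A stability theorem for solutions of abstract differential equations, and its application to the study of the local behavior of solutions of elliptic equations, Comm. Pure Appl. Math. 9 (1956) 747--766.

\bibitem{Malgrange} B. Malgrange, Existence et approximation des solutions des \'equations aux d\'eriv\'ees partielles et des \'equations de convolution, Ann. Inst. Fourier 6 (1955--56) 271--355.

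\bibitem{MRR} P. Martin, L. Rosier and P. Rouchon, Controllability of the 1D Schr\"odinger equation using flatness, arXiv:1705.01052.

\bibitem{NW} S. Nazarenko and R. West, Analytical solution for nonlinear Schr\"odinger vortex reconnection, J. Low Temp. Phys. 132 (2003) 1--10.

\bibitem{Tao} T. Tao, \emph{Nonlinear dispersive equations: local and global analysis}, Amer. Math. Soc., Providence, 2006.

\bibitem{Tych} A. Tychonoff, Th\'eor\`emes d'unicit\'e pour l'\'equation de la chaleur, Mat. Sb. 42 (1935) 199--216.

\end{thebibliography}

\end{document}
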